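\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fK}{\mathfrak{K}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}{Question}

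\begin{document}

\title{Isogenous Atkin--Lehner quotients of Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the pairs of Atkin--Lehner quotients $X_0(D,N)/W$ of modular and Shimura curves with isogenous Jacobians, for arbitrary level $N$, up to a finite set which we do not compute. This extends the finiteness theorem of Ad\v{z}aga, P\u{a}durariu and Saia for squarefree level. Over $\Q$, all but finitely many pairs come from an isomorphism of Furumoto and Hasegawa for $4\parallel N$. Over $\Qbar$ there is their isomorphism for $9\parallel N$, and also a new family for $64\parallel N$ in which the curves need not be isomorphic. The coincidences at $4$, $9$ and $64$ explain every pair whose level has a large prime factor. The remaining pairs form finitely many towers, and we exhibit an infinite one.
\end{abstract}

\maketitle

\section{Introduction}

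\subsection{Background and motivation}
Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D$, and let $N\ge1$ be prime to $D$. An Eichler order of level $N$ in $B$ defines a Shimura curve $X_0(D,N)$ over $\Q$. For $D=1$ we take this to be the compact modular curve $X_0(N)$. The Atkin--Lehner group $W_0(D,N)$ of this curve has one element $w_m$ for every Hall divisor $m\parallel DN$. By a \emph{triple} we mean $x=(D,N,W)$ with $W\le W_0(D,N)$, and we write $J_x$ for the Jacobian of $X_0(D,N)/W$.

Point counts, Weil polynomials and Mordell--Weil ranks are among the main tools for studying these quotients, and all of them depend only on the isogeny class of $J_x$. It is natural to ask how much this class remembers.

\begin{question}
For which triples $x_1,x_2$ are $J_{x_1}$ and $J_{x_2}$ isogenous, over $\Q$ or over $\Qbar$?
\end{question}

For squarefree levels the question was answered by Ad\v{z}aga, P\u{a}durariu and Saia \cite[Theorem 1.1]{APS}. They show that there are finitely many pairs, that every geometrically isogenous pair is isogenous over $\Q$, and they list the pairs. Their proof rests on the determination, by Padurariu, Park and Voight \cite{PPV}, of the Atkin--Lehner sign patterns of squarefree level that carry no newform. They leave the classification in general level open.

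In general level finiteness fails, because of two isomorphisms found by Furumoto and Hasegawa \cite{FH} for $D=1$ and extended to $D>1$ by Assaf and Hashimoto \cite[\S6.1]{AH}. Write $m^{(p)}$ for the prime-to-$p$ part of $m$. If $4\parallel N$ and $w_4\in W$, then
\begin{equation}\label{eq:four}
X_0(D,N)/W\simeq X_0(D,N/2)/\{w_m\in W: m\text{ odd}\}.
\end{equation}
If $9\parallel N$, then the geometric isomorphism class of $X_0(D,N)/W$ is unchanged when every $w_m\in W$ with $m^{(3)}\equiv-1\pmod 3$ is replaced by $w_9w_m$. In this paper we determine what else can happen infinitely often.

\subsection{Results}
Call a triple \emph{reduced} unless $4\parallel N$ and $w_4\in W$. By \eqref{eq:four} it is enough to consider reduced triples. Over $\Q$ there is then no infinite family.

\begin{theorem}\label{thm:Q}
Only finitely many pairs of distinct reduced triples have Jacobians that are isogenous over $\Q$.
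\end{theorem}

In particular, only finitely many such pairs give curves that are isomorphic over $\Q$. Over $\Qbar$, the level $64$ behaves much like the level $9$.

\begin{definition}\label{def:matched}
For Hall divisors $m,m'$ of $DN$, write $m\approx m'$ if $w_{m'}=w_9^{\,i}w_{64}^{\,j}w_m$ with $i,j\in\{0,1\}$, where
\begin{itemize}
\item $i=1$ is allowed only if $9\parallel N$ and $m^{(3)}\equiv-1\pmod 3$;
\item $j=1$ is allowed only if $64\parallel N$ and $m^{(2)}\equiv-1\pmod 8$.
\end{itemize}
This is an equivalence relation. Two triples $(D_1,N_1,W_1)$ and $(D_2,N_2,W_2)$ are \emph{matched} if $D_1=D_2$, $N_1=N_2$, and every equivalence class contains as many elements of $W_1$ as of $W_2$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:geometric}
The Jacobians of matched triples are isogenous over $\Q(\zeta_{24})$. Conversely, there is a constant $C$ such that two reduced triples with geometrically isogenous Jacobians are matched whenever $D_1N_1$ has a prime factor larger than $C$.
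\end{theorem}

The unmatched pairs also admit a finite description. If a prime $q$ divides $N$, we identify $W_0(D,N)$ with $W_0(D,q^2N)$ by recording the primes that divide each $m$. We say that $(D,q^2N,W)$ is obtained from $(D,N,W)$ by \emph{raising at $q$}.

\begin{theorem}\label{thm:towers}
There are an integer $E$ and a finite set $\mathcal{E}$ of pairs of triples with the following property. An unmatched pair of reduced triples has geometrically isogenous Jacobians if and only if it is obtained from a pair in $\mathcal{E}$ by raising both triples, zero or more times, at primes $q$ with $q^E\mid\gcd(N_1,N_2)$. In all but finitely many such pairs, $D_1=D_2$, $N_1=N_2$ and $\#W_1=\#W_2$.
\end{theorem}

The next proposition shows that the family at $64$ does not come from isomorphisms, and that raising cannot be omitted from Theorem~\ref{thm:towers}.

\begin{proposition}\label{prop:examples}\hfill
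\begin{enumerate}
\item For every prime $\ell\nmid154$, the curves $X_0(11\ell,448)/\langle w_7\rangle$ and $X_0(11\ell,448)/\langle w_{448}\rangle$ are not isomorphic over $\mathbb{C}$, but their Jacobians are isogenous over $\Q(\zeta_8)$.
\item For every $n\ge1$, the Jacobians of the unmatched quotients $X_0(10,3^n)/\langle w_2\rangle$ and $X_0(10,3^n)/\langle w_5\rangle$ are isogenous over $\Q(\sqrt{-3})$.
\end{enumerate}
\end{proposition}

\subsection{Overall strategy}
The multiplicity of a newform $f$ in $J_x$ is a sum, over $w_m\in W$, of products of local traces. A geometric isogeny preserves the total multiplicity of the quadratic twists of $f$, as long as $f$ does not have complex multiplication (CM).

We show that, up to twist, all but finitely many prescriptions of local behavior are realized by a newform without CM. The main point is that Atkin--Lehner involutions have few fixed points compared with the area of the quotient. An isogeny in large level therefore forces an identity between purely local functions. We then find all such identities.

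\subsection{Overview of paper}
Section~\ref{sec:reduction} expresses isogeny classes in terms of local traces. Section~\ref{sec:existence} proves the existence of the newforms we need. Section~\ref{sec:local} determines the linear relations among the local traces, including the relation at $64$. We prove the three theorems in Section~\ref{sec:isogenies} and Proposition~\ref{prop:examples} in Section~\ref{sec:examples}.

\section{Reduction to a local problem}\label{sec:reduction}

\subsection{Notation}
A \emph{newform} always has weight $2$ and trivial character. We write $\omega(n)$ for the number of prime factors of $n$. A character is called quadratic if its square is trivial.

Let $\G_p$ be the set of isomorphism classes of infinite-dimensional irreducible admissible representations of $\PGL_2(\Q_p)$. For $\pi\in\G_p$, let $c(\pi)$ be the conductor exponent and $\varepsilon(\pi)=\pm1$ the Atkin--Lehner sign. Let $c_0(\pi)$ be the least conductor exponent of a quadratic twist of $\pi$. For a character $\xi$ of $\Q_p^\times$, let $a(\xi)$ be its conductor exponent. We write $\pi_0$ for any unramified member of $\G_p$, and $\St$ for the Steinberg representation.

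We use the following standard facts, see \cite{Schmidt,BH}. Here $\eta$ is a quadratic character of $\Q_p^\times$.
\begin{enumerate}
\item[(F1)] The principal series $I(\xi)=\xi\boxplus\xi^{-1}$ has $c=2a(\xi)$ and $\varepsilon=\xi(-1)$.
\item[(F2)] $\St$ has $c=1$ and $\varepsilon=-1$. If $\eta$ is ramified, then $\St\otimes\eta$ has $c=2a(\eta)$ and $\varepsilon=\eta(-1)$.
\item[(F3)] We have $c(\pi\otimes\eta)\le\max\{c(\pi),2a(\eta)\}$, with equality if $c(\pi)\ne2a(\eta)$. The nontrivial unramified $\eta$ multiplies $\varepsilon(\pi)$ by $(-1)^{c(\pi)}$. Every odd $c\ge1$ is the conductor exponent of some $\pi\in\G_p$, and then $c_0(\pi)=c$.
\item[(F4)] Let $p$ be odd. Let $\theta$ be a character of $\F_{p^2}^\times/\F_p^\times$ with $\theta^2\neq1$, and let $\iota$ be the element of order $2$ in this group. The associated supercuspidal $\pi_\theta$ has $c=c_0=2$ and $\varepsilon=-\theta(\iota)$. A ramified $\eta$ multiplies this sign by $-\eta(-1)$.
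\end{enumerate}
The signs in (F4) follow from the character table of $\PGL_2(\F_p)$. Indeed, $\varepsilon$ is the average of the cuspidal character attached to $\theta$ over the antidiagonal elements. This character is $0$ on the split half of them and $-2\theta(\iota)$ on the nonsplit half. A ramified twist multiplies $\theta$ by the character of order $2$, whose value at $\iota$ is $(-1)^{(p+1)/2}$.

\subsection{Multiplicities}
The \emph{local level} of a triple at $p$ is the symbol $\lambda=*$ if $p\mid D$, and the integer $\lambda=v_p(N)$ otherwise. The \emph{exponent} of $\lambda$ is $v_p(DN)$. For $\pi\in\G_p$ with $c=c(\pi)$, put
\[
d_n(\pi)=\max\{n-c+1,0\},\qquad
t_n(\pi)=\begin{cases}\varepsilon(\pi)&\text{if }c\le n\text{ and }c\equiv n\!\!\pmod2,\\0&\text{otherwise.}\end{cases}
\]
These are the dimension of the space of vectors of level $p^n$, and the trace of the Atkin--Lehner operator on that space. Put $(d_*,t_*)(\pi)=(1,-\varepsilon(\pi))$ if $c=1$, and $(0,0)$ otherwise.

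Fix a finite set $S$ of primes containing $2$, $3$ and the prime factors of $DN$ for all triples under discussion. For $m\parallel DN$ and $p\in S$ with local level $\lambda$, let $F_{p,m}=t_\lambda$ if $p\mid m$ and $F_{p,m}=d_\lambda$ if $p\nmid m$. Define functions on $\prod_{p\in S}\G_p$ by
\[
T_m(\pi)=\prod_{p\in S}F_{p,m}(\pi_p),\qquad
\mu_x=\frac1{\#W}\sum_{w_m\in W}T_m .
\]
We evaluate them on a newform $f$ unramified outside $S$ through its local components $\pi_{f,p}$.

The Jacobian of $X_0(D,N)$ is isogenous over $\Q$ to the $D$-new part of $J_0(DN)$, in such a way that $w_m$ corresponds to $(-1)^{\omega(\gcd(m,D))}w_m$. This goes back to \cite{Ribet80,BD}; see \cite[\S4.1]{AH} or \cite[\S2.4]{APS} for general level. Let $\rho_f$ be the $2$-adic Galois representation of $f$. Taking $W$-invariants gives
\begin{equation}\label{eq:Tate}
V_x:=T_2(J_x)\otimes\Qbar_2\simeq\bigoplus_f\rho_f^{\oplus\mu_x(f)},
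\end{equation}
where $f$ runs over the newforms unramified outside $S$. By Faltings \cite{Faltings}, $J_{x_1}$ and $J_{x_2}$ are isogenous over a number field $L$ if and only if $V_{x_1}$ and $V_{x_2}$ have the same character on its absolute Galois group $G_L$. In particular, they are isogenous over $\Q$ if and only if $\mu_{x_1}(f)=\mu_{x_2}(f)$ for all $f$.

\subsection{Quadratic twists}
Let $\X_p$ be the group of quadratic Dirichlet characters of $p$-power conductor. It has order $2$ for odd $p$ and order $4$ for $p=2$. The local component at $p$ of $\chi\in\X_p$ is trivial on $p$ and agrees with $\chi$ on $\Z_p^\times$; we denote it by $\chi$ as well. For a function $F$ on $\G_p$ and $u\in\Z_p^\times/\Z_p^{\times2}$, put
\[
F^u(\pi)=\sum_{\chi\in\X_p}\chi(u)F(\pi\otimes\chi).
\]
For $R\subseteq S$, let $\X_R=\prod_{p\in R}\X_p$ and let $L_R$ be the field cut out by $\X_R$. Put $T_m^R(\pi)=\sum_{\chi\in\X_R}T_m(\pi\otimes\chi)$, and define $\mu_x^R$ in the same way.

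\begin{lemma}\label{lem:factor}
We have
\[
T_m^R(\pi)=\prod_{p\in R}F_{p,m}^{\,m^{(p)}}(\pi_p)\prod_{p\in S\setminus R}F_{p,m}(\pi_p).
\]
Moreover, $T_m^S(\pi\otimes\eta)=\eta(m)T^S_m(\pi)$ for every quadratic character $\eta$ of $\prod_{p\in S}\Q_p^\times$.
\end{lemma}

\begin{proof}
A character $\chi\in\X_p$ is unramified at $\ell\ne p$, so by (F3) it multiplies $F_{\ell,m}$ by $\chi(\ell)^{v_\ell(m)}$. The product of these signs is $\chi(m^{(p)})$, which proves the formula. It is enough to check the second claim on characters of a single $\Q_p^\times$. For the unramified one it follows from (F3). For $\chi\in\X_p$ it follows from $F^u(\pi\otimes\chi)=\chi(u)F^u(\pi)$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $x_1,x_2$ be triples.
\begin{enumerate}
\item The difference of the characters of $V_{x_1}$ and $V_{x_2}$ on $G_{L_R}$ depends only on the function $\mu^R_{x_1}-\mu^R_{x_2}$. It is zero if this function is zero.
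\item If $J_{x_1}$ and $J_{x_2}$ are geometrically isogenous, then $\mu^S_{x_1}(f)=\mu^S_{x_2}(f)$ for every newform $f$ without CM that is unramified outside $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:Tate}, $\bigoplus_{\chi\in\X_R}V_x\otimes\chi\simeq\bigoplus_f\rho_f^{\oplus\mu_x^R(f)}$. On $G_{L_R}$ the left side is a sum of $\#\X_R$ copies of $V_x$. This proves (1).

For (2), let $L\supseteq L_S$ be a Galois number field over which the isogeny is defined. Since $f$ has no CM, $\rho_f|_{G_L}$ is irreducible \cite[\S4]{Ribet77}. Hence $\rho_g|_{G_L}$ contains it if and only if $\rho_g\simeq\rho_f\otimes\chi$ for a character $\chi$ of $\operatorname{Gal}(L/\Q)$. For $g$ unramified outside $S$, comparing determinants and ramification shows that $\chi\in\X_S$. The twists $f\otimes\chi$ are distinct, again because $f$ has no CM. Thus $\mu_x^S(f)$ is the multiplicity of $\rho_f|_{G_L}$ in $V_x|_{G_L}$.
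\end{proof}

\section{Fixed points and the existence of newforms}\label{sec:existence}

\subsection{Local types}
Say that $\pi,\pi'\in\G_p$ have the \emph{same type} if $\pi\otimes\eta$ and $\pi'\otimes\eta$ have the same $c$ and $\varepsilon$ for every quadratic $\eta$. All the functions above depend only on types. The goal of this section is the following.

\begin{proposition}\label{prop:existence}
There is a constant $C\ge5$ with the following property. Let $\pi_p\in\G_p$ be given for every prime $p$, unramified for almost all $p$, and suppose that $\prod_pp^{c_0(\pi_p)}>C$. Then there is a newform $f$ without CM such that $\pi_{f,p}$ and $\pi_p$ have the same type for every $p$.
\end{proposition}

Weinstein \cite{Weinstein} proved the corresponding statement for inertial types, and Martin \cite{Martin} for sign patterns in squarefree level. We need both kinds of condition at once, and we need to avoid CM forms. We follow Weinstein's method of counting representations of compact subgroups.

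Let $\mathfrak{J}\subset M_2(\Z_p)$ be the standard Eichler order of level $p$. For $\fA\in\{M_2(\Z_p),\mathfrak{J}\}$, let $\fK(\fA)$ be the normalizer of $\fA$ in $\PGL_2(\Q_p)$.

\begin{lemma}\label{lem:types}
Let $\pi\in\G_p$ satisfy $c(\pi)=c_0(\pi)=c\ge2$, and put $a=\lfloor c/2\rfloor$. There are an order $\fA$ as above, equal to $\mathfrak J$ if $c$ is odd, and an irreducible representation $\sigma$ of $\fK(\fA)$ such that:
\begin{enumerate}
\item if $\pi'\in\G_p$ contains $\sigma$, then it does so once, it has the same type as $\pi$, and the Weil parameters of $\pi$ and $\pi'$ agree on inertia;
\item $\sigma$ is trivial on $1+p^a\fA$, and $\dim\sigma\ge p^a/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that if $\xi^2$ is ramified, then $a(\xi^2)=a(\xi)$ for odd $p$ and $a(\xi^2)=a(\xi)-1$ for $p=2$. The hypothesis implies that $\pi$ is supercuspidal, or that $\pi=I(\xi)$ with $\xi^2$ ramified.

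In the second case, put $k=a(\xi^2)$. Let $\sigma$ be induced to $\GL_2(\Z_p)$ from the character $\xi\otimes\xi^{-1}$ of the subgroup of matrices that are upper triangular modulo $p^k$. It is irreducible of dimension $p^{k-1}(p+1)$. It occurs exactly in the inertial class of $\pi$, with multiplicity one \cite{Henniart}. Together with (F1), this gives (1) and (2).

Now let $\pi$ be supercuspidal. Write $\pi=\tau\otimes\xi$, where $\tau$ is a representation of $\GL_2(\Q_p)$ of minimal conductor among all twists, and put $a'=\lfloor c(\tau)/2\rfloor$. By \cite[\S15]{BH}, $\tau$ is compactly induced from a representation of the normalizer of $\fA$ which has dimension $(p-1)p^{a'-1}$ and is trivial on $1+p^{a'}\fA$. Here $\fA=\mathfrak J$ exactly when $c(\tau)$ is odd. Let $\sigma$ be the twist of this representation by $\xi\circ\det$. By Frobenius reciprocity, $\sigma$ occurs only in $\pi$, and only once.

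We have $c=\max\{c(\tau),2a(\xi)\}$, so $\sigma$ is trivial on $1+p^a\fA$. If $c(\tau)=c$, then $a'=a$ and we are done. Otherwise $c=2a(\xi)$, and $\xi^2$ is ramified because $c=c_0(\pi)$. As $\xi^{-2}$ is the central character of $\tau$, we get $a(\xi^2)\le a'<a(\xi)$. Hence $p=2$ and $a'=a-1$, so $\dim\sigma=2^a/4$.
\end{proof}

For squarefree $P$, let $\Gamma_0^*(P)\subset\PGL_2^+(\Q)$ be the extension of $\Gamma_0(P)$ by all Atkin--Lehner elements. It normalizes the standard Eichler order $\mathcal{O}_P\subset M_2(\Z)$ of level $P$.

\begin{lemma}\label{lem:decay}
Fix $P$ and $1\neq\gamma\in\Gamma_0^*(P)$. Let $p$ be a prime, let $a\geq 1$, and put $\fA=\mathcal O_P\otimes\Z_p$. If $\sigma$ is an irreducible representation of $\fK(\fA)$ that is trivial on $1+p^a\fA$, then $|\tr\sigma(\gamma)|\ll_{P,\gamma}p^{a/2}$.
\end{lemma}

\begin{proof}
Let $G$ be the quotient of $\fK(\fA)$ by the image of $1+p^a\fA$. By orthogonality of characters, $|\tr\sigma(\gamma)|^2$ is at most the order of the centralizer of $\gamma$ in $G$.

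The image of $\fA^\times$ has index at most $2$ in $G$. If $g\in\fA^\times$ centralizes $\gamma$ in $G$, then $\gamma g\gamma^{-1}\equiv zg\pmod{p^a\fA}$ for a scalar $z$. Taking determinants gives $z^2\equiv1\pmod{p^a}$, which leaves at most four values of $z$.

The endomorphism $g\mapsto\gamma g\gamma^{-1}-g$ of the lattice $\mathcal O_P$ has rank $2$. Its kernel modulo $p^a$ therefore has at most $\kappa p^{2a}$ elements, where $\kappa$ is the product of its nonzero elementary divisors. After dividing by the scalars, the centralizer has order at most $8\kappa p^{2a}/\varphi(p^a)\le16\kappa p^a$.
\end{proof}

\subsection{The dimension formula}
Put $\Gamma=\Gamma_0^*(P)$ and $\fK=\prod_p\fK(\mathcal O_P\otimes\Z_p)$. For a continuous representation $\sigma$ of $\fK$ of dimension $r$, let
\[
s(\sigma)=\sum_f\dim\Hom_{\fK}\Bigl(\sigma,\bigotimes\nolimits_p\pi_{f,p}\Bigr),
\]
where the sum is over all newforms. By strong approximation, $s(\sigma)$ is the dimension of a space of vector-valued cusp forms of weight $2$ on $\Gamma$. The group $\Gamma$ has one cusp and covolume $\frac\pi3\prod_{p\mid P}\frac{p+1}2$. The formula of Chevalley and Weil \cite{CW}, combined with Gauss--Bonnet, gives
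\begin{equation}\label{eq:CW}
s(\sigma)=\frac r{12}\prod_{p\mid P}\frac{p+1}2+\dim\sigma^\Gamma+\sum_y\sum_{j=1}^r\Bigl(\alpha_{y,j}-\frac12+\frac1{2e_y}\Bigr).
\end{equation}
Here $y$ runs over the elliptic points and the cusp, and $e_y\le\infty$ is the order of the stabilizer of $y$. The numbers $\exp(2\pi i\alpha_{y,j})$, with $0\le\alpha_{y,j}<1$, are the eigenvalues on $\sigma$ of a suitably oriented generator of that stabilizer.

An elliptic point of $\Gamma$ lies below an elliptic point of $X_0(P)$ or below a fixed point of some $w_m$. There are at most $2^{\omega(P)+1}$ points of the first kind. By Ogg's formula \cite{Ogg}, the number of fixed points of $w_m$ is at most $2^{\omega(P)}$ times a sum of at most two class numbers of discriminant $O(m)$. Since $h(-d)\ll\sqrt d\log d$, the group $\Gamma$ has $O_\epsilon(P^{1/2+\epsilon})$ elliptic points. Hence the last two terms of \eqref{eq:CW} are $O_\epsilon(rP^{1/2+\epsilon})$.

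\begin{proof}[Proof of Proposition~\ref{prop:existence}]
After twisting by a quadratic Dirichlet character, we may assume that $c_p:=c(\pi_p)$ equals $c_0(\pi_p)$ for every $p$. Choose $(\fA_p,\sigma_p)$ as follows.
\begin{itemize}
\item If $c_p=0$, take $\fA_p=M_2(\Z_p)$ and $\sigma_p=1$.
\item If $c_p=1$, take $\fA_p=\mathfrak J$. Let $\sigma_p$ be the character that is trivial on $\mathfrak J^\times$ and sends the Atkin--Lehner element to $\varepsilon(\pi_p)$.
\item If $c_p\ge2$, use Lemma~\ref{lem:types}.
\end{itemize}
Let $P$ be the product of the primes with $\fA_p=\mathfrak J$. Let $Q\mid P$ be the product of those with $c_p=1$, and put $r=\prod_p\dim\sigma_p$.

For $p\mid Q$, the character $\sigma_p$ occurs once in $\pi_p$, once in each unramified member of $\G_p$, and in no other member. For $k\mid Q$, let $\sigma^{(k)}$ be obtained from $\bigotimes_p\sigma_p$ by using $(M_2(\Z_p),1)$ at the primes dividing $k$. By inclusion--exclusion,
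\[
\nu=\sum_{k\mid Q}(-1)^{\omega(k)}s(\sigma^{(k)})
\]
is the cardinality of a set of newforms, all of the required types. The main terms in \eqref{eq:CW} add up to
\[
\nu_0=\frac r{12}\prod_{p\mid Q}\frac{p-1}2\prod_{p\mid P/Q}\frac{p+1}2\gg_\epsilon rP^{1-\epsilon}.
\]

Consider any sequence of data with $\prod_pp^{c_p}\to\infty$. We claim that $\nu/\nu_0\to1$ and $rP\to\infty$. By passing to subsequences, it is enough to treat two cases. If $P\to\infty$, the claim follows from $\nu-\nu_0\ll_\epsilon rP^{1/2+\epsilon}$.

Otherwise we may assume that $P$ and $Q$ are constant. Put $a_p=\lfloor c_p/2\rfloor$. Since $\prod_pp^{c_p}\le P\prod_pp^{2a_p}$, the largest of the prime powers $p^{a_p}$ tends to infinity. By Lemma~\ref{lem:types}, $r\to\infty$. Applying Lemma~\ref{lem:decay} at that prime, and the trivial bound elsewhere, we find that
\[
\tr\sigma^{(k)}(\gamma)=o(r)\qquad\text{for each fixed }1\ne\gamma\in\Gamma_0^*(P/k).
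\]
By Weyl's criterion the $\alpha_{y,j}$ become equidistributed, in $\{0,1/e_y,\dots,1-1/e_y\}$ at an elliptic point and in $[0,1)$ at the cusp. So the last term of \eqref{eq:CW} is $o(r)$. The middle term is also $o(r)$, because it is at most the number of $j$ with $\alpha_{y,j}=0$ at the cusp. This proves the claim.

It remains to bound the number of CM forms counted by $\nu$. There are none if $Q>1$. Let $U$ be the product of the primes with $c_p\ge2$. Suppose that $f$ is counted and comes from a Hecke character $\psi$ of an imaginary quadratic field $K$.

If $p$ ramifies in $K$, then $\pi_{f,p}$ is isomorphic to a ramified quadratic twist of itself, so $p\mid U$. Hence the discriminant of $K$ divides $8U$. For given $K$, the inertial parameter at $p\mid U$ leaves at most two possibilities for $\psi$ on $(\mathcal O_K\otimes\Z_p)^\times$. Elsewhere $\psi$ is unramified, and its infinity type is fixed. So there are at most $2^{\omega(U)}h_K$ choices of $\psi$.

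Summing over $K$ gives $O_\epsilon(U^{1/2+\epsilon})$ CM forms. As $r\ge U/4^{\omega(U)}$, this is $O(r^{2/3})=o(\nu_0)$. Thus, far enough along the sequence, $\nu$ counts a form without CM.
\end{proof}

\section{Local traces}\label{sec:local}

\subsection{The coincidences at 9 and 64}
Let $\Theta_\pi$ be the character of $\pi\in\G_p$. It is a locally integrable class function on $\GL_2(\Q_p)$, invariant under scalars and locally constant on the regular semisimple set \cite[\S7]{JL}. Let $K_n\subseteq\GL_2(\Z_p)$ be the group of matrices that are upper triangular modulo $p^n$, and put $w=\sm01{-p^n}0$.

\begin{lemma}\label{lem:average}
The number $d_n^u(\pi)$ is the average of $\Theta_\pi$ over $\{g\in K_n:\det g\in u\Z_p^{\times2}\}$. The number $t_n^u(\pi)$ is its average over $\{g\in wK_n:\det g\in p^nu\Z_p^{\times2}\}$.
\end{lemma}

\begin{proof}
The numbers $d_n(\pi\otimes\chi)$ and $t_n(\pi\otimes\chi)$ are the averages of $\Theta_\pi\cdot(\chi\circ\det)$ over $K_n$ and $wK_n$. Multiply by $\chi(u)$ and sum over $\chi\in\X_p$.
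\end{proof}

The following proposition is the source of the isogenies in Theorem~\ref{thm:geometric}. As in Sunada's construction \cite{Sunada}, it comes from two sets that meet the conjugacy classes in the same way. At $64$ the conjugation has to take place in $\GL_2(\Q_2)$ rather than in a finite group.

\begin{proposition}\label{prop:coincidence}
If $p^n=9$ or $p^n=64$, then $t_n^{-1}=d_n^{-1}$ on $\G_p$. Here the superscript denotes the square class $u=-1$.
\end{proposition}

\begin{proof}
Put $h=p^{n/2}\in\{3,8\}$ and $K(h)=1+hM_2(\Z_p)$. The squares in $\Z_p^\times$ are exactly the units congruent to $1$ modulo $h$. Conjugation by $\diag(h,1)$ carries $K_n$ to the matrices in $\GL_2(\Z_p)$ that are diagonal modulo $h$. It carries $h^{-1}wK_n$ to those that are antidiagonal modulo $h$. For $u=-1$, the two sets of Lemma~\ref{lem:average} therefore become, up to scalars,
\[
\gamma_1K(h)\quad\text{and}\quad\gamma_2K(h),\qquad\text{where }\gamma_1=\sm{-1}001,\ \gamma_2=\sm0110 .
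\]
If $h=3$, then $\gamma_1$ and $\gamma_2$ are conjugate in $\GL_2(\Z_3)$, and we are done.

Let $h=8$, and write $g=\gamma_i+8(y_{jk})$. Then $-\det g\equiv1\pmod8$, so $-\det g$ has a unique square root $z\equiv1\pmod 4$. The matrix $g/z$ is not scalar, has determinant $-1$, and has trace $8(y_{11}+y_{22})/z$. Its conjugacy class, and hence $\Theta_\pi(g)$, is determined by this trace.

Fix $y_{12},y_{21},y_{22}$. Changing $y_{11}$ by $\delta$ changes $z^2$ by a multiple of $8\delta$, and so changes $z$ by a multiple of $4\delta$. Therefore $y_{11}\mapsto(y_{11}+y_{22})/z$ is an isometry of $\Z_2$, and it preserves Haar measure. So for both $i=1$ and $i=2$, the trace of $g/z$ is uniformly distributed in $8\Z_2$. The two averages of $\Theta_\pi$ are thus equal.
\end{proof}

\subsection{Linear independence}
By (F1) and (F2), for every $p$ and $u$ we have
\begin{align}
d_n^u(\pi_0)=d_n^u(\St)+1&=\sum_{\chi\in\X_p,\ 2a(\chi)\le n}\chi(u)\bigl(n+1-2a(\chi)\bigr)&&(n\ge0),\label{eq:d}\\
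t_n^u(\pi_0)=t_n^u(\St)+1&=\sum_{\chi\in\X_p,\ 2a(\chi)\le n}\chi(-u)&&(n\ge2\text{ even}).\label{eq:t}
\end{align}
Also $t_n^u(\St)=-1$ for odd $n$, and $d_*^u(\St)=t_*^u(\St)=1$. If $\xi^2$ is ramified, then all quadratic twists of $I(\xi)$ have the same conductor. So for even $n\ge2a(\xi)$,
\begin{equation}\label{eq:PS}
d_n^u(I(\xi))=(n+1-2a(\xi))\sum_{\chi\in\X_p}\chi(u),\qquad
t_n^u(I(\xi))=\xi(-1)\sum_{\chi\in\X_p}\chi(-u).
\end{equation}
Table~\ref{tab} collects the values for odd $p$, using (F4) for the last row.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
$\pi$&$d_n^u(\pi)$, $n\ge1$&$t_n^u(\pi)$, $n\ge2$ even\\
\midrule
$\pi_0$&$n+1+s(n-1)$&$1+s'$\\
$\St$&$n+s(n-1)$&$s'$\\
$I(\xi)$ with $a(\xi)=a(\xi^2)=1$&$(1+s)(n-1)$&$\xi(-1)(1+s')$\\
$\pi_\theta$&$(1+s)(n-1)$&$-\theta(\iota)(1-s')$\\
\bottomrule
\end{tabular}
\medskip
\caption{Local traces for odd $p$, with $s=\left(\frac up\right)$ and $s'=\left(\frac{-u}p\right)$. The third row exists for $p\ge5$.}
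\label{tab}
\end{table}

\begin{lemma}\label{lem:independent}
On $\G_p$, the functions $d_\lambda^u$ are nonzero, and so are the $t_\lambda^u$ with $\lambda\ne0$. For even $n\ge2$, the functions $d_n^u$ and $t_n^u$ are linearly independent, unless $p^n\in\{9,64\}$ and $u=-1$.
\end{lemma}

\begin{proof}
Nonvanishing follows from the values at $\pi_0$ and $\St$. By \eqref{eq:d} and \eqref{eq:t}, if $d_n^u$ and $t_n^u$ are dependent then they are equal. Suppose so, and compare their values at $\pi_0$.

For odd $p$, Table~\ref{tab} forces $s=-1$ and $s'=1$. For $p=2$ and $n=2$ the values are $3$ and $1$. For $p=2$ and $n=4$ the first is at least $4$ and the second at most $2$. For $p=2$ and $n\ge6$, the pairs of values for $u=1,3,5,7$ are $(4n-12,0)$, $(4,0)$, $(8,0)$, $(4,4)$.

Hence $-u$ is a square, $u$ is not, and $n\ge6$ if $p=2$. Unless $p^n\in\{9,64\}$, there is a character $\xi$ with $\xi^2$ ramified and $2a(\xi)\le n$. Then \eqref{eq:PS} gives $d_n^u(I(\xi))=0\ne t_n^u(I(\xi))$, a contradiction.
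\end{proof}

To apply Proposition~\ref{prop:existence}, we must restrict one prime to representations of large conductor. Fix an integer $b\ge7$ with $2^b>C$, and put
\[
\G_q^\sharp=\begin{cases}\{\pi\in\G_q:c_0(\pi)\ge1\}&\text{if }q>C,\\ \{\pi\in\G_q:c_0(\pi)\ge b\}&\text{if }q\le C.\end{cases}
\]

\begin{lemma}\label{lem:E}
There is an integer $E\ge b+4$ such that $t_n^u$ is nonzero on $\G_q^\sharp$ for all $q\le C$, all $u$ and all $n\ge E$.
\end{lemma}

\begin{proof}
We may fix $q$, $u$ and the parity of $n$. Put $\delta=u$ for even $n$ and $\delta=qu$ for odd $n$. If $-\delta$ is a square in $\Q_q$, use \eqref{eq:PS} with $a(\xi)=b$.

Otherwise $\gamma=\sm01{-\delta}0$ is elliptic. It corresponds to an element $\gamma'$ of the compact group $H^\times/\Q_q^\times$, where $H$ is the quaternion division algebra over $\Q_q$. The centralizer of $\gamma'$ is infinite. By orthogonality of characters in the finite quotients, infinitely many irreducible characters are nonzero at $\gamma'$. By the Jacquet--Langlands character identity \cite[\S15]{JL}, infinitely many discrete series $\pi\in\G_q$ have $\Theta_\pi(\gamma)\ne0$. Only finitely many discrete series have $c_0<b$, so we can fix such a $\pi$ in $\G_q^\sharp$.

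Take $g$ in the second set of Lemma~\ref{lem:average}. Its trace is divisible by $q^n$. After scaling $g$ to have determinant $\delta$, its trace is divisible by $q^{\lfloor n/2\rfloor}$. So, uniformly as $n\to\infty$, it is conjugate to a matrix tending to $\gamma$. Hence $t_n^u(\pi)=\Theta_\pi(\gamma)\ne0$ for all large $n$.
\end{proof}

Call a local level at $q$ of exponent $n$ \emph{large} if either $q>C$ and $n\ge1$, or $q\le C$ and $n\ge E$. Only finitely many triples have no large local level.

\begin{lemma}\label{lem:sharp}
Let $\lambda$ be a large local level at $q$, of exponent $n$, and restrict all functions to $\G_q^\sharp$. Then $t_\lambda^u\ne0$ for every $u$. We have $d_\lambda^u=0$ if and only if $q\le C$ and $u$ is not a square. If $n$ is even and $d_n^u\ne0$, then $d_n^u$ and $t_n^u$ are linearly independent.
\end{lemma}

\begin{proof}
Let $q>C$. Both functions are nonzero at $\St$. For even $n$, consider the last two rows of Table~\ref{tab}. If $s=1$, one of them has $t_n^u=0\ne d_n^u$. If $s=-1$, one of them has $d_n^u=0\ne t_n^u$. Independence follows.

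Let $q\le C$. Then $t_n^u\ne0$ by Lemma~\ref{lem:E}. Since $b\ge7$, quadratic twists preserve conductors on $\G_q^\sharp$, so $d_n^u=\bigl(\sum_\chi\chi(u)\bigr)d_n$. For even $n$, a representation of conductor exponent $n-1$ has $t_n^1=0\ne d_n^1$.
\end{proof}

\subsection{Distinguishing local levels}
By a \emph{space of level $\lambda$} we mean one of the following spaces of functions on $\G_p$:
\[
\langle d_\lambda^1\rangle,\qquad\langle d_n^1,t_n^1\rangle,\qquad\langle d_n^1+t_n^1\rangle .
\]
The last two are allowed only if $\lambda=n\ge2$ is even, and the last one only if $p^n\ne4$.

\begin{lemma}\label{lem:levels}
Let $V,V'$ be spaces of levels $\lambda,\lambda'$ at $p$.
\begin{enumerate}
\item If $V=V'$, then $\lambda=\lambda'$.
\item If one of the levels is large, and $V,V'$ have the same restriction to $\G_p^\sharp$, then $\lambda$ and $\lambda'$ have the same exponent.
\end{enumerate}
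\end{lemma}

\begin{proof}
The levels $*$ and $1$ are distinguished by $\pi_0$. So in both parts it is enough to rule out exponents $n<n'$.

The space $V'$ contains $F^1$, where $F$ is one of the nonnegative functions $d_{\lambda'}$ and $d_{n'}+t_{n'}$, the latter only for even $n'$. Let $c$ be the largest odd integer not exceeding $n'$, and let $\pi$ have conductor exponent $c$. In (2), $\pi$ lies in $\G_p^\sharp$. We have $F^1(\pi)\ge F(\pi)>0$, whereas $V$ vanishes at $\pi$ if $n<c$. Therefore $n$ is odd and $n'=n+1$. In particular $V=\langle d_\lambda^1\rangle$, and $F^1$ is a multiple of $d_\lambda^1$ on the set under consideration.

Suppose first that we are in (2) with $p\le C$. At conductor exponents $n$ and $n-2$, the values of $d_n^1$ are in the ratio $1:3$ and those of $F^1$ are in the ratio $2:4$. This is a contradiction.

In the remaining cases with $p$ odd, we use only representations with $c_0\ge1$, on which $d_*=d_1$. If $n=1$, take $\theta$ faithful. Then $\varepsilon(\pi_\theta)=1$, so $F^1(\pi_\theta)>0=d_1^1(\pi_\theta)$, which is impossible. If $n\ge3$, evaluating at conductor exponent $n$ gives $F^1=2d_n^1$. But $F^1(\St)\le2n+2<4n-2=2d_n^1(\St)$.

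Finally, consider (1) with $p=2$. As $F^1(\pi_0)>0$, we have $\lambda\ne*$. Comparing the differences between the values at $\pi_0$ and $\St$ shows that
\[
d_{n+1}^1=d_n^1\qquad\text{or}\qquad d_{n+1}^1+t_{n+1}^1=2d_n^1,
\]
according to the choice of $F$. By \eqref{eq:d}, $d_k^1(\pi_0)$ equals $2,3,4,6$ for $k=1,2,3,4$, and $4k-12$ for $k\ge5$. By \eqref{eq:t}, $t_k^1(\pi_0)=0$ for even $k\ge4$. So the first equation never holds, and the second forces $n=1$. In that case $V'=\langle d_2^1+t_2^1\rangle$ with $p^{n'}=4$, which is excluded.
\end{proof}

\section{Isogenies}\label{sec:isogenies}

\subsection{Recovering the triple}
If two triples have the same $D$ and $N$, and $A$ is a class for $\approx$, put
\[
e_A=\frac{\#\{m\in A:w_m\in W_1\}}{\#W_1}-\frac{\#\{m\in A:w_m\in W_2\}}{\#W_2}.
\]
The class of $1$ is $\{1\}$. So the triples are matched if and only if every $e_A$ vanishes.

Multiplying $w_m$ by $w_9$ or $w_{64}$ does not change the square class of any $m^{(p)}$. Hence, by Lemma~\ref{lem:factor} and Proposition~\ref{prop:coincidence}, for $R\supseteq\{2,3\}$ the function $T_m^R$ depends only on the class $A$ of $m$. We denote it by $T_A^R$, and we have
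\begin{equation}\label{eq:difference}
\mu_{x_1}^R-\mu_{x_2}^R=\sum_Ae_AT_A^R .
\end{equation}

\begin{proposition}\label{prop:recover}
Let $x_1,x_2$ be reduced triples with geometrically isogenous Jacobians. Suppose that one of them has a large local level at $q$. Then $D_1=D_2$ and $N_1=N_2$. Moreover, $e_A=0$ unless $q\le C$ and the members of $A$ are prime to $q$ and are nonsquares in $\Q_q$.
\end{proposition}

\begin{proof}
Put $\Omega=\G_q^\sharp\times\prod_{p\in S\setminus\{q\}}\G_p$. By Proposition~\ref{prop:existence}, every point of $\Omega$ has the same local types as a newform without CM that is unramified outside $S$. By Proposition~\ref{prop:criterion}(2), $\mu_{x_1}^S=\mu_{x_2}^S$ on $\Omega$.

The set $\Omega$ is stable under twisting by the quadratic characters $\eta$ of $\prod_{p\in S}\Q_p^\times$. By Lemma~\ref{lem:factor}, $T_m^S$ is an eigenfunction for this action, with eigenvalues $\eta(m)$. Two integers supported on $S$ give the same eigenvalues exactly when their product is a square. Taking invariants, we see that the functions
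\[
\Phi_i=\frac1{\#W_i}\sum_{\substack{w_m\in W_i\\ m\text{ a square}}}\ \prod_{p\in S}F^1_{p,m}\qquad(i=1,2)
\]
agree on $\Omega$. Here $F_{p,m}$ is formed with the local level of $x_i$.

Fix $p\in S$. Let $V_{p,i}$ be the span of the functions of $\pi_p$ obtained from $\Phi_i|_\Omega$ by fixing all the other coordinates. Suppose that, at each of the other primes, the one or two local functions occurring in $\Phi_i$ are linearly independent. Then $V_{p,i}$ is spanned by the sums of $F^1_{p,m}$ over the terms with a given value of $m^{(p)}$.

If the exponent $n$ at $p$ is even and positive and $w_{p^n}\in W_i$, then each such sum is $d_n^1+t_n^1$. In that case $p^n\ne4$, because $x_i$ is reduced. Otherwise each sum has one term, and $d_\lambda^1$ occurs. Thus $V_{p,i}$ is a space whose level is the local level of $x_i$, restricted to $\G_q^\sharp$ if $p=q$.

By Lemma~\ref{lem:independent}, this applies to $p=q$. Lemma~\ref{lem:levels}(2) shows that the exponents at $q$ agree, so both local levels at $q$ are large. By Lemma~\ref{lem:sharp}, the argument now applies to every $p\ne q$. Lemma~\ref{lem:levels}(1) shows that the local levels agree at all such $p$. Since $\omega(D_1)$ and $\omega(D_2)$ are both even, they agree at $q$ too. Hence $D_1=D_2$ and $N_1=N_2$.

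Now \eqref{eq:difference} gives $\sum_Ae_AT_A^S=0$ on $\Omega$. By Lemmas~\ref{lem:independent} and~\ref{lem:sharp}, $T_A^S$ vanishes on $\Omega$ exactly for the classes excepted in the statement. It remains to see that the other $T_A^S$ are linearly independent on $\Omega$.

By the eigenvalue decomposition, we may fix the class of $m$ modulo squares. This fixes the square class $u$ of every $m^{(p)}$, and it fixes the factor of $T_m^S$ at every prime of odd exponent. At each prime of even positive exponent, the factor is $d_n^u$ or $t_n^u$. When both are nonzero they are linearly independent, except in the two cases identified by $\approx$. So distinct classes give distinct products of members of linearly independent families.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
For matched triples, \eqref{eq:difference} vanishes with $R=\{2,3\}$. Since $L_{\{2,3\}}=\Q(\zeta_{24})$, Proposition~\ref{prop:criterion}(1) gives the isogeny. Conversely, if a prime $q>C$ divides $D_1N_1$, then Proposition~\ref{prop:recover} shows that the triples have the same $D$ and $N$, and that every $e_A$ is zero.
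\end{proof}

\begin{example}
We have $7\approx448$ in level $448=64\cdot7$. So the modular curves $X_0(448)/\langle w_7\rangle$ and $X_0(448)/\langle w_{448}\rangle$ have geometrically isogenous Jacobians. Both have genus $25$, since $X_0(448)$ has genus $53$ and $w_{448}$ has $h(-1792)=8$ fixed points.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Let $x_1,x_2$ be reduced, with Jacobians isogenous over $\Q$. After discarding finitely many pairs, we may assume that one of them has a large local level at some $q$. By Proposition~\ref{prop:recover}, they have the same $D$ and $N$. By Proposition~\ref{prop:existence}, the untwisted functions $\mu_{x_1}$ and $\mu_{x_2}$ agree on the set $\Omega$ used above.

We claim that $d_\lambda$ and $t_\lambda$ are linearly independent on the factor of $\Omega$ at each $p\mid DN$. Let $n$ be the exponent. If $n$ is odd, take a representation of conductor exponent $n$ and its unramified quadratic twist. They have $d_\lambda=1$ and opposite nonzero values of $t_\lambda$. If $n$ is even, then $t_n=0\ne d_n$ at conductor exponent $n-1$. Also $t_n$ is not identically zero, because $t_n^1$ is not.

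This proves the claim. So the functions $T_m$ are linearly independent on $\Omega$, and therefore $W_1=W_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
Consider an unmatched pair of reduced triples with geometrically isogenous Jacobians. By Theorem~\ref{thm:geometric}, all primes dividing $D_1N_1D_2N_2$ are at most $C$. Suppose that $q^E$ divides $N_1$ or $N_2$ for some $q$; this holds for all but finitely many pairs. By Proposition~\ref{prop:recover}, the triples have the same $D$ and $N$. It also gives $e_{\{1\}}=0$, that is, $\#W_1=\#W_2$.

Moreover, in \eqref{eq:difference} with $R=S$, every term with $e_A\ne0$ has the factor $d_n^u$ at $q$, where $n=v_q(N)$ and $u$ is a nonsquare. This factor does not depend on $n\ge6$. Indeed, if $c_0(\pi)\ge7$ it is zero. Otherwise all quadratic twists of $\pi$ have conductor exponent at most $6$, and
\[
d_n^u(\pi)=-\sum_{\chi\in\X_q}\chi(u)\,c(\pi\otimes\chi).
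\]

Replace $n$ by any $n'\ge E$ of the same parity. This changes neither the relation $\approx$, nor the numbers $e_A$, nor the factors of $T_A^S$ away from $q$. So the new pair is reduced and unmatched, and it has the same function $\mu_{x_1}^S-\mu_{x_2}^S$. By Proposition~\ref{prop:criterion}(1), its Jacobians are geometrically isogenous.

We may therefore take for $\mathcal E$ the set of unmatched pairs of reduced triples with geometrically isogenous Jacobians in which all exponents are at most $E+1$. This set is finite, since all primes involved are at most $C$.
\end{proof}

\section{Two infinite families}\label{sec:examples}

\subsection{Non-isomorphic curves at 64}

\begin{proof}[Proof of Proposition~\ref{prop:examples}(1)]
By Lemma~\ref{lem:factor} and Proposition~\ref{prop:coincidence}, $T_7^{\{2\}}=T_{448}^{\{2\}}$. So the Jacobians are isogenous over $L_{\{2\}}=\Q(\zeta_8)$.

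Let $\mathcal O\subset B$ be the Eichler order and $\mathcal O^1$ its group of units of norm one. Let $\Gamma_1,\Gamma_2\subset B^\times/\Q^\times$ be the cocompact Fuchsian groups of the quotients by $w_7$ and $w_{448}$. Since $4\mid N$, the group $\mathcal O^1/\{\pm1\}$ has no elliptic elements. A fixed point of $w_7$ or $w_{448}$ would have CM by $\Q(\sqrt{-7})$ \cite{Ogg}. This field does not embed in $B$, because $11$ splits in it. Thus $\Gamma_1$ and $\Gamma_2$ are torsion-free.

An isomorphism of the curves would lift to an element of $\PGL_2^+(\mathbb R)$ that conjugates $\Gamma_1$ to $\Gamma_2$. Every subgroup of finite index in $\mathcal O^1$ spans $B$ over $\Q$, so this element normalizes $B$. By the Skolem--Noether theorem it lies in $B^\times/\Q^\times$. Hence $\Gamma_1$ and $\Gamma_2$ would be conjugate in $\PGL_2(\Q_2)$.

Consider the actions on the Bruhat--Tits tree at $2$. The order $\mathcal O$ determines a path of length $6$, which $\Gamma_1$ fixes pointwise. Let $v$ be its midpoint. Choose coordinates in which $v=[\Z_2^2]$ and $\mathcal O\otimes\Z_2$ consists of the integral matrices that are diagonal modulo $8$.

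By strong approximation, the closure of $\mathcal O^1$ contains $\sm1801$ and $\sm1081$. These two matrices have no common fixed point in $\mathbb P^1(\Z/16\Z)$. So every vertex fixed by $\Gamma_2$ is within distance $3$ of $v$.

A representative of $w_{448}$ reverses the path, so it fixes $v$ and exchanges two of the three neighbors of $v$. Every vertex fixed by $\Gamma_2$ is therefore within distance $2$ of the third neighbor. Thus $\Gamma_2$ fixes no path of length $6$, and it is not conjugate to $\Gamma_1$.
\end{proof}

\subsection{An unmatched tower}

\begin{proof}[Proof of Proposition~\ref{prop:examples}(2)]
Take $R=\{3\}$, so that $L_R=\Q(\sqrt{-3})$. We have $\mu_{x_1}^R-\mu_{x_2}^R=\frac12(T_2^R-T_5^R)$. As $2\equiv5\equiv-1\pmod3$, both terms have the factor $d_n^{-1}$ at $3$. By Table~\ref{tab}, this factor is $2$ at $\pi_0$ and $1$ at $\St$, which determines it on their quadratic twists. It vanishes when $c_0\ge2$. So it is independent of $n\ge1$. By Proposition~\ref{prop:criterion}(1), it is enough to treat $n=1$.

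The curve $X_0(10,3)$ has genus $1+\frac{16}{12}-\frac43=1$. The prime $3$ splits in $\Q(\sqrt{-2})$ and in $\Q(\sqrt{-5})$, while $5$ is inert in the first field and $2$ ramifies in the second. By Ogg's formula \cite{Ogg}, $w_2$ and $w_5$ each have four fixed points. So both quotients have genus $0$, and both Jacobians are zero.
\end{proof}

For $n\ge2$, the two curves in this tower have genus $2\cdot3^{n-2}$.

\subsection{Discussion}
We have not computed $C$ or $E$. So, unlike \cite{APS} in squarefree level, we do not list the exceptional pairs of Theorem~\ref{thm:Q} or the set $\mathcal E$. Doing so would require an explicit form of Proposition~\ref{prop:existence}, followed by a finite computation with newforms. We also do not decide in general which geometrically isogenous pairs give isomorphic curves.

\end{document}
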